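\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bl}{Bl}

\title{\bf Krylov spaces, Frobenius splitting, and the Cox rings of Mukai's blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

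\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a blow-up of a power of projective space at general points whose Cox ring is finitely generated. We identify the spectrum of this ring with an explicit subvariety of the cone over a homogeneous space $G/P$. As an application we prove that the ring is generated in degree one and that its relations are generated by quadrics. This extends the conjecture of Batyrev and Popov from Del Pezzo surfaces to all dimensions, as predicted by Lesieutre and Park, and settles in particular the case of eight points in $\PP^4$.
\end{abstract}

\section{Introduction}

The Cox ring of a projective variety collects the sections of all its line bundles in one multigraded algebra. It is a polynomial ring for toric varieties~\cite{Cox}, and Hu and Keel~\cite{HK} showed that whenever it is finitely generated it controls the birational geometry of the variety. It is then natural to ask for generators and relations.

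For Del Pezzo surfaces the answer is known. Batyrev and Popov~\cite{BP} found generators of degree one and conjectured that the relations are generated by quadrics. Stillman, Testa and Velasco~\cite{STV} proved this for quartic surfaces and for cubic surfaces without Eckardt points, and the other cases followed in~\cite{LV,TVV,SX}. Batyrev also predicted that the spectrum of the Cox ring embeds in the cone over a homogeneous space, which was proved in~\cite{Der,SS1,SS3}.

Del Pezzo surfaces are the two-dimensional members of a family that Mukai~\cite{Mu} studied in connection with Hilbert's fourteenth problem: the blow-ups $X_{a,b,c}$ of $(\PP^{c-1})^{a-1}$ at $b+c$ general points. By~\cite{Mu,CT} the Cox ring of $X_{a,b,c}$ is finitely generated exactly when $\frac1a+\frac1b+\frac1c>1$. Its presentation has been studied one case at a time. Generators were not known for $\Bl_8\PP^4$, $\Bl_6(\PP^3)^2$ and $\Bl_7(\PP^4)^2$, and relations were not known for these and for $\Bl_5(\PP^2)^2$.

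This paper treats the whole family by one construction. The triple $(a,b,c)$ determines a simple group $G$ and a fundamental representation $V$. Let $\cC\subset V$ be the cone of highest weight vectors. We prove the following for every $X=X_{a,b,c}$ with finitely generated Cox ring.
\begin{enumerate}
\item There is a regular semisimple element $x\in G$ such that
\[\Spec\Cox(X)\cong\{v\in V:\ \text{the linear span of } v,xv,\dots,x^{b-1}v \text{ lies in }\cC\}.\]
In particular $\Cox(X)$ is generated in degree one (Theorem~\ref{thm:cox}).
\item The ideal of relations of $\Cox(X)$ is generated by quadrics (Theorem~\ref{thm:main}).
\item The dimensions of all linear systems on $X$ are given by a formula of the same shape as Weyl's character formula (Theorem~\ref{thm:HS}).
\end{enumerate}
The first two statements confirm the predictions of Lesieutre and Park~\cite{LP}. The first also answers the question of Sturmfels and Velasco~\cite{SV} of relating all the $X_{a,b,c}$ to homogeneous spaces. For Del Pezzo surfaces of degree one and two we quote the second statement from~\cite{LV,TVV}; every other case is proved here. We also show that $\Cox(X)$ is Koszul when $b\le2$, and we prove the conjecture of~\cite{SV} that two translates of the spinor ideal generate the Cox ideal of $\PP^{n-3}$ blown up at $n$ points.

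The variety in (1) is the cone over the image of a Lusztig variety, that is, of a variety of flags $F$ for which $F$ and $xF$ are in prescribed relative position. This makes Frobenius splitting available. Lusztig varieties were split by Brosnan, Hong and Lee~\cite{BHL} (see also~\cite{HT}), and we use a version of their result on products of flag varieties. We also borrow Kostant's Casimir argument for the quadrics defining $\cC$, and the induction on $b$ through affine charts used in~\cite{BP,CT,SS1}.

The sections are arranged as follows:
\begin{itemize}
\item Section 2 introduces the varieties $X_{a,b,c}$ and their root systems.
\item Section 3 describes their Cox rings, recalls what was known, and puts the blown up points in a normal form.
\item Section 4 studies the linear spaces contained in $\cC$.
\item In Section 5 we define Krylov varieties and find their affine charts.
\item In Section 6 we construct the Frobenius splitting and deduce projective normality.
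\item Section 7 contains the proofs of (1) and (2).
\item Section 8 treats the Hilbert series, the Koszul property and the spinor conjecture.
\end{itemize}

\section{Mukai's blow-ups}

We work over $\CC$. Throughout, $a,c\ge2$ and $b\ge1$ are integers with $(a,c)\ne(2,2)$ and $\frac1a+\frac1b+\frac1c>1$.

\begin{definition}
The variety $X_{a,b,c}$ is the blow-up of $(\PP^{c-1})^{a-1}$ at $b+c$ general points.
\end{definition}

We may take $c$ of the points to be $(e_j,\dots,e_j)$, where $e_1,\dots,e_c$ are the coordinate points. Their blow-up $X_0$ is a toric variety with $ac$ invariant divisors $D_{ij}$. Here $D_{1j}$ is the exceptional divisor over the $j$-th point, and for $2\le i\le a$ the divisor $D_{ij}$ is the strict transform of the $j$-th coordinate hyperplane of the $(i-1)$-st factor.

The remaining points $p_1,\dots,p_b$ lie in the open torus of $X_0$, and we call their exceptional divisors $E_1,\dots,E_b$. The Picard group of $X=X_{a,b,c}$ is generated by the $E_k$ and the $D_{ij}$, with relations $D_{ij}+D_{11}=D_{i1}+D_{1j}$. The \emph{degree} is the homomorphism $\Pic(X)\to\mathbb Z$ equal to $1$ on all these generators. It is the anticanonical degree of~\cite{CT,LP}.

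\subsection{Symmetries}

The tree with three legs of $a$, $b$ and $c$ vertices, the common vertex being counted in each, is a simply laced Dynkin diagram. Let $G$ be the corresponding simply connected group, with maximal torus $T$, Borel subgroup $B$ and Weyl group $W$. Roots have square length $2$. Let $\alpha_1,\dots,\alpha_b$ be the simple roots on the second leg, numbered from its free end. Let $\alpha'_1,\dots,\alpha'_{a-1}$ and $\alpha''_1,\dots,\alpha''_{c-1}$ be the other simple roots, numbered outwards from the common vertex $\alpha_b$.

Write $V(\mu)$ for the irreducible module of highest weight $\mu$, and $\omega_k$ for the fundamental weight dual to $\alpha_k$. Put $V=V(\omega_1)$. Let $\cC\subset V$ be the cone over the closed orbit $G/P\subset\PP(V)$. The following weights of $V$ are \emph{extremal}, that is, they lie in $W\omega_1$:
\[\ep_1=\omega_1,\qquad \ep_{k+1}=\ep_k-\alpha_k\ \ (k\le b),\qquad
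\beta_{ij}=\ep_{b+1}-\sum_{l<i}\alpha'_l-\sum_{l<j}\alpha''_l .\]
For an extremal weight $\mu$ let $v_\mu$ be a weight vector and $z_\mu$ the dual coordinate. We abbreviate $v_k=v_{\ep_k}$ and $z_k=z_{\ep_k}$.

For $k\le b$ we have $\ep_1+\dots+\ep_k=\omega_k$, and the only simple lowering operator that does not kill $v_k$ is the one attached to $\alpha_k$. Hence every weight of $V$ other than $\ep_1,\dots,\ep_k$ is smaller than $\ep_k$ in the dominance order.

The assignment $E_k\mapsto(1,\ep_k)$, $D_{ij}\mapsto(1,\beta_{ij})$ identifies $\Pic(X)$ with the lattice generated by the pairs $(1,\mu)$, where $\mu$ is a weight of $V$. Thus $W$ acts on $\Pic(X)$; this is the Cremona action of~\cite{Mu}. We grade $\Sym(V^*)$ by $\Pic(X)$, giving degree $(1,\mu)$ to the linear forms dual to the weight space $\mu$.

\section{Cox rings}

The Cox ring of $X$ is $\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D)$. It is a unique factorization domain~\cite{EKW}.

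We have $\Cox(X_0)=\CC[y_{ij}]$, where $y_{ij}$ is the section defining $D_{ij}$. The open torus of $X_0$ is the set of $a\times c$ matrices with nonzero entries, modulo scaling of rows and columns. The class $[y_{ij}]$ of a matrix is the point with components $(y_{i1}/y_{11}:\dots:y_{ic}/y_{1c})$, for $2\le i\le a$. For a point $p$ of this torus, let $\ord_p$ be the order of vanishing along the set of matrices representing $p$.

If $X$ is the blow-up of $X_0$ at distinct points $p_1,\dots,p_b$ of the torus, then $\Cox(X)$ is the subring of $\CC[z_1^{\pm1},\dots,z_b^{\pm1},y_{ij}]$ spanned by the elements
\begin{equation}\label{eq:rees}
z_1^{n_1}\cdots z_b^{n_b}F(y),\qquad F\text{ homogeneous},\quad n_k+\ord_{p_k}F\ge0\text{ for all }k.
\end{equation}

\medskip\noindent
{\bf A conjecture of Lesieutre and Park.} In~\cite[Remarks 4.2 and 4.4]{LP} it is predicted that $\Cox(X_{a,b,c})$ is always generated in degree one, with relations generated by quadrics. Since $X_{a,b,c}$ and $X_{c,b,a}$ have the same Cox ring~\cite{Mu}, the table lists the cases with $a\le c$.
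\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
$(a,b,c)$ & Variety & $G$ & $\dim V$ & Generators & Quadrics\\
\hline\hline
$(a,1,c)$ & $\Bl_{c+1}(\PP^{c-1})^{a-1}$ & $A_{a+c-1}$ & $\binom{a+c}{a}$ & classical & classical\\
$(2,2,c)$ & $\Bl_{c+2}\PP^{c-1}$ & $D_{c+2}$ & $2^{c+1}$ & \cite{CT} & \cite{SX}\\
$(2,b,3)$, $b\ge3$ & $\Bl_{b+3}\PP^2$ & $E_{b+3}$ & $27,56,248$ & \cite{BP} & \cite{STV,LV,TVV}\\
$(2,3,4)$ & $\Bl_7\PP^3$ & $E_7$ & $133$ & \cite{LP} & \cite{BelP}\\
$(3,2,3)$ & $\Bl_5(\PP^2)^2$ & $E_6$ & $78$ & \cite{LP} & new\\
$(3,2,4)$ & $\Bl_6(\PP^3)^2$ & $E_7$ & $912$ & new & new\\
$(2,3,5)$ & $\Bl_8\PP^4$ & $E_8$ & $3875$ & new & new\\
$(3,2,5)$ & $\Bl_7(\PP^4)^2$ & $E_8$ & $147250$ & new & new
\end{tabular}
\end{center}

We will use the following normal form for the points.

\begin{lemma}\label{lem:general}
Up to a simultaneous translation in the open torus of $X_0$, general points $p_1,\dots,p_b$ have the form
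\begin{equation}\label{eq:points}
p_k=[\,r_is_j-t_k\,]_{ij}
\end{equation}
with $(r,s,t)$ in any prescribed dense open subset of $(\CC^*)^{a+c+b}$.
\end{lemma}

\begin{proof}
The $b$-tuples of points up to translation form a torus $\mathbb T$. It is the group of arrays $(m_{ijk})$ with nonzero entries, modulo the subgroup generated by the arrays that are independent of one of the three indices. Putting $u_k=1/t_k$, we must show that $(r,s,u)\mapsto(1-r_is_ju_k)\in\mathbb T$ is dominant. This statement is symmetric in $a,b,c$. After permuting them there are three cases.

If $b=1$ then $\mathbb T$ is a point. If $a=c=2$ then $\mathbb T=(\CC^*)^b/\CC^*$, and for fixed general $r,s$ the $k$-th coordinate is a nonconstant function of $u_k$ alone.

Finally let $(a,c)=(2,3)$ and $b\le5$. Then $b+3\le8$ general points of $\PP^2$ lie in the smooth locus of an irreducible nodal cubic. Choose coordinates so that three of the points are $e_1,e_2,e_3$ and the node is $(1:1:1)$. Parametrize the cubic by $t\in\PP^1$, with $0$ and $\infty$ going to the node and $q_j$ going to $e_j$. The $j$-th coordinate vanishes at the two $q_l$ with $l\neq j$ and at one more point $q_j'\ne0,\infty$. So the parametrization is
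\[t\mapsto\big((q_j'-t)/(q_j-t)\big)_{j=1,2,3}.\]
Evaluating at $t=0$ shows that $q_j'/q_j$ does not depend on $j$. Hence $q_j=r_1s_j$ and $q'_j=r_2s_j$ for suitable $r,s$, which gives~\eqref{eq:points}.
\end{proof}

\section{Linear spaces on $G/P$}

\begin{definition}
A linear subspace of $V$ is \emph{null} if it is contained in $\cC$. We write $\cC_j\subset V^j$ for the set of $j$-tuples that span a null subspace.
\end{definition}

The \emph{depth} of a weight $\mu$ is the coefficient of $\alpha_1$ in $\omega_1-\mu$. It gives a grading $V=\bigoplus_{n\ge0}V_n$ with $V_0=\CC v_1$. Let $N$ be the unipotent radical of the parabolic opposite to $P$, with Lie algebra $\mathfrak n=\bigoplus_{n\ge1}\mathfrak g_{-n}$. The map $u\mapsto uv_1$ identifies $N$ with $\cC\cap\{z_1=1\}$.

Let $G'$ be the derived group of the Levi factor of $P$. The space $V_1=\mathfrak g_{-1}v_1$ is an irreducible $G'$-module with highest weight vector $v_2$. Let $\cC'\subset V_1$ be its cone of highest weight vectors. For $b\ge2$, the pair $(G',V_1)$ is the one attached to $(a,b-1,c)$. For $b=1$, the variety $G/P$ is the Grassmannian $Gr(a,a+c)$, the space $V_1$ consists of $a\times c$ matrices, and $\cC'$ consists of those of rank at most one.

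The next lemma is well known (see~\cite{LM}).

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item The null subspaces containing $v_1$ are the spaces $\CC v_1\oplus U'$, where $U'$ is a linear subspace contained in $\cC'$.
\item For $j\le b$, the group $G$ acts transitively on the variety $\mathcal F_j$ of flags $U_1\subset\dots\subset U_j$ of null subspaces with $\dim U_i=i$.
\item Let $U'\subset\cC'$ be a subspace of dimension less than $b$, and let $\xi\in\mathfrak g_{-1}$ satisfy $\xi v_1\in U'$. Then $\exp(\xi)v_1=v_1+\xi v_1$ and $\xi U'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The plane $\langle v_1,v_2\rangle$ is null, being the closure of an orbit of the subgroup $SL_2$ attached to $\alpha_1$. Translating by $G'$ shows that the spaces in (1) are null.

Conversely, suppose that $\langle v_1,u\rangle$ is null, with $0\ne u\in\bigoplus_{n\ge1}V_n$. Then $u$ is tangent to $\cC$ at $v_1$, so $u\in\mathfrak nv_1$. The deepest nonzero component of $u$ is a limit of points of $\cC$, so it lies in $\cC\cap\mathfrak g_{-n}v_1$ for some $n$. This closed $T$-stable cone contains a weight vector. Its weight is extremal and has the form $\omega_1-\gamma$, where $\gamma$ is a root with $(\omega_1,\gamma)=n$. From $|\omega_1-\gamma|=|\omega_1|$ we get $n=1$, so $u\in\cC\cap V_1$. The fixed locus in $G/P$ of the cocharacter defining the depth is a union of closed $G'$-orbits, and $\PP(V_1)$ contains only one closed orbit. Hence $u\in\cC'$.

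Part (2) follows from (1) by induction. In (3), by (2) for $G'$ we may assume that $U'=\langle v_2,\dots,v_i\rangle$ and that $\xi$ is a multiple of the lowering operator attached to $\alpha_1$. This operator kills $v_2,\dots,v_b$.
\end{proof}

In particular, for $i\le b$ the null subspaces of dimension $i$ form the homogeneous space $G/P_i$, where $P_i$ is the maximal parabolic attached to $\alpha_i$. We write $\cU_i$ for the tautological bundle of rank $i$, and $\cO(1)=\det\cU_i^*$ for the ample generator on $G/P_i$. Every section of $\cO(1)$ is given by a linear form on $\bigwedge^iV$.

\begin{lemma}\label{lem:kostant}
For $j\le b$ the ideal of $\cC_j$ is generated by quadrics.
\end{lemma}

\begin{proof}
For $j=1$ this is Kostant's theorem, and we adapt its proof. Let $\Xi$ be the Casimir tensor of $\mathfrak g\otimes\mathfrak g$ acting on $V\otimes V$. Let $\tau$ be the flip and $\kappa=(\omega_1,\omega_1)$. The operator $\Xi$ acts as $\kappa$ on the submodule generated by $v_1\otimes v_1$, and as $\kappa-2$ on the submodule generated by $v_1\wedge v_2$. Therefore
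\[(\Xi-\tau-\kappa+1)(u\otimes u')=0\]
whenever $u,u'$ span a null subspace. Let $\mathfrak q$ be the ideal generated by these quadratic equations, applied to all pairs of entries of a $j$-tuple.

The annihilator $M$ of $\mathfrak q_m$ in $\Sym^m(V\otimes\CC^j)\subset V^{\otimes m}\otimes(\CC^j)^{\otimes m}$ is a $G\times GL_j$-submodule. It consists of the symmetric tensors killed by $\Xi_{st}-\tau_{st}-\kappa+1$ for all $s<t$, where these operators act on the factor $V^{\otimes m}$. Cauchy's formula gives
\[\Sym^m(V\otimes\CC^j)=\bigoplus_\lambda S_\lambda V\otimes S_\lambda\CC^j,\]
where $\lambda$ runs over the partitions of $m$ with at most $j$ rows. The central element $\sum_{s<t}\tau_{st}$ is a scalar on each summand. So $\sum_{s<t}\Xi_{st}$, and hence the Casimir operator of $G$, is a scalar on the part of $M$ in each summand.

The weight $\mu_\lambda=\sum\lambda_i\ep_i$ occurs once in $S_\lambda V$, and all other weights are smaller. Thus $V(\mu_\lambda)$ is the only constituent of $S_\lambda V$ with its Casimir eigenvalue. The highest weight space of $V(\mu_\lambda)\otimes S_\lambda\CC^j$ lies in $\Sym^m(\langle v_1,\dots,v_j\rangle\otimes\CC^j)$. This last space is spanned by $m$-th powers of points of $\cC_j$, and is therefore contained in $M$. It follows that $M=\bigoplus V(\mu_\lambda)\otimes S_\lambda\CC^j$, and that $M$ is spanned by $m$-th powers of points of $\cC_j$. Hence $\mathfrak q_m$ contains every form of degree $m$ that vanishes on $\cC_j$.
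\end{proof}

\section{Krylov varieties}

Fix an element $x\in T$ that is \emph{regular}, meaning that $\alpha(x)\ne1$ for all roots $\alpha$. Put $t_k=\ep_k(x)$.

\begin{definition}
For $1\le j\le b$ the \emph{Krylov varieties} of $x$ are
\begin{align*}
Y_j&=\{[v]\in\PP(V):\ \langle v,xv,\dots,x^{j-1}v\rangle\text{ is null}\},\\
\tY_j&=\{U_\bullet\in\mathcal F_j:\ xU_i\subset U_{i+1}\text{ for }i<j\},
\end{align*}
with their reduced structures. We write $R_j$ for the homogeneous coordinate ring of $Y_j$.
\end{definition}

Both varieties are $T$-stable, and $Y_j$ contains $\PP(U)$ for every $x$-stable null subspace $U$. The map $\pi:U_\bullet\mapsto U_1$ sends $\tY_j$ onto $Y_j$. Indeed, for $[v]\in Y_j$ the spaces $\langle v,\dots,x^{i-1}v\rangle$ grow by one dimension at a time until they become $x$-stable. If this happens before dimension $j$, we complete the flag by a fixed point of $x$ on the projective variety of its null extensions.

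For $j\ge2$, the map $\cU_1\to\cU_2/\cU_1$ given by $v\mapsto xv$ is a section $\sigma$ of the line bundle $\cU_1^{-2}\otimes\det\cU_2$ on $\tY_j$.

Let $\Omega_\mu=\{z_\mu\ne0\}\subset G/P$ for each extremal weight $\mu$. These open sets cover $G/P$. An element $n$ of the normalizer of $T$ carries the Krylov varieties of $x$ to those of $nxn^{-1}$, so it suffices to describe the chart $\Omega=\Omega_{\ep_1}$. On $V_1$ the operator $x$ is a scalar multiple of a regular element of $G'$. We mark the corresponding Krylov varieties with a prime.

\begin{lemma}\label{lem:chart}
Let $j\ge2$. The map
\[v_1+v'+(\text{terms of depth}\ge2)\ \longmapsto\ t_1^{-1}(x-t_1)v',\qquad v'\in V_1,\]
is a $T$-equivariant isomorphism from $Y_j\cap\Omega$ onto the affine cone over $Y'_{j-1}$. It lifts to an isomorphism from $\pi^{-1}(\Omega)\subset\tY_j$ onto the total space of the tautological line bundle of $\tY'_{j-1}$. There, the divisor of $\sigma$ is the reduced zero section.
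\end{lemma}

\begin{proof}
Since $x$ is regular, $\mathrm{Ad}(x)-1$ is invertible on each $\mathfrak g_{-n}$. Hence $u\mapsto g=u^{-1}xux^{-1}$ is an automorphism of the variety $N$, and it commutes with conjugation by $T$.

By Lemma~\ref{lem:null}, a null flag with $U_1\in\Omega$ can be written uniquely as $U_i=u(\CC v_1\oplus U'_{i-1})$, with $u\in N$ and $U'_\bullet$ a null flag in $V_1$. It lies in $\tY_j$ if and only if
\[gx(\CC v_1\oplus U'_{i-1})\subset\CC v_1\oplus U'_i\qquad(1\le i<j).\]
For $i=1$ this says that $gv_1=v_1+w$ with $w\in U_1'$. By Lemma~\ref{lem:null}(3), we then have $g=\exp(\xi)$, where $\xi\in\mathfrak g_{-1}$ is defined by $\xi v_1=w$, and $g$ preserves every $\CC v_1\oplus U'_i$ with $i\ge1$. So the conditions for $i\ge2$ say that $U'_\bullet\in\tY'_{j-1}$.

Thus $\pi^{-1}(\Omega)$ is the variety of pairs $(U'_\bullet,w)$ with $U'_\bullet\in\tY'_{j-1}$ and $w\in U'_1$, and $\pi$ forgets $U'_\bullet$. If $uv_1=v_1+v'+\cdots$, then the component of $gv_1$ in depth one is $w=t_1^{-1}xv'-v'$. Finally $xuv_1=t_1u(v_1+w)$, so $\sigma$ is a unit times the tautological section $w$.
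\end{proof}

For $w\in W$ let $\ell_w=w\,\PP\langle v_1,v_2\rangle$. This line lies in every $Y_j$.

\begin{cor}\label{cor:smooth}
The variety $\tY_j$ is smooth, irreducible and rational.
\end{cor}

\begin{proof}
This is clear for $j=1$. For $j\ge2$, each $\pi^{-1}(\Omega_\mu)$ has these properties by Lemma~\ref{lem:chart} and induction. The line $\ell_w$ shows that the charts of $w\ep_1$ and $w\ep_2$ meet. A simple reflection sends $\ep_1$ to $\ep_1$ or to $\ep_2$, so $\tY_j$ is connected.
\end{proof}

\section{Frobenius splitting}

Let $\cB=G/B$, and let $\cP=G/Q_1\times\dots\times G/Q_n$ for parabolic subgroups $Q_i\supset B$. Given nonempty closed $G$-stable subsets $S_1,\dots,S_n$ of $\cB\times\cB$, put
\[\Lambda(S_1,\dots,S_n)=\{(F_1,\dots,F_n)\in\cB^n:\ (F_i,F_{i+1})\in S_i\text{ for all }i\},\qquad F_{n+1}=xF_1.\]
For $n=1$ these are unions of Lusztig varieties.

\begin{definition}
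The \emph{admissible} subsets of $\cP$ are the images of the irreducible sets of the form $\Lambda(S_1,\dots,S_n)$, together with all subsets obtained from these images by taking unions and intersections. They are given the reduced structure.
\end{definition}

\begin{theorem}\label{thm:split}
Let $\cL$ be an ample line bundle on $\cP$, and let $Z,Z'$ be admissible.
\begin{enumerate}
\item The restriction $H^0(\cP,\cL)\to H^0(Z,\cL)$ is onto, and $H^i(Z,\cL)=0$ for $i>0$.
\item A section of $\cL$ on $Z$ that vanishes at all points of $Z\cap Z'$ extends to a section on $\cP$ that vanishes on $Z'$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many admissible subsets. Spread them out, together with $x$, over a finitely generated subring of $\CC$, and reduce at a general closed point, of characteristic $p$. The element $x$ stays regular. We will show that the reduction of $\cP$ has a Frobenius splitting compatible with all admissible subsets. By~\cite[\S1.2 and \S1.6]{BK}, this implies (1) in characteristic zero, and also that the scheme $Z\cap Z'$ is reduced. A section as in (2) then glues with the zero section on $Z'$, and (1) for $Z\cup Z'$ extends it to $\cP$.

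Let $L$ be the ample line bundle on $\cB$ with $L^2=\omega_\cB^{-1}$. Let $\delta$ be the $G$-invariant section of $L\boxtimes L$ that vanishes off the open orbit. Let $o$ be the base point of $\cB$ and $U^-$ the unipotent radical of the opposite Borel subgroup. On the affine space $U^-\cong U^-o$, the section $\delta(o,\cdot)$ is a function $\theta$. Up to a scalar, $\theta^{p-1}$ defines a splitting of $U^-$ that is compatible with all Schubert varieties. It is the restriction of the standard splitting of $\cB$~\cite[Theorem 2.3.1]{BK}.

The product $s=\prod_{i=1}^n\delta(F_i,F_{i+1})$ is an anticanonical section on $\cB^n$. Consider the map
\[\Phi:(U^-)^n\to(U^-)^n,\qquad(u_i)\mapsto\big(u_1^{-1}u_2,\ \dots,\ u_{n-1}^{-1}u_n,\ u_n^{-1}xu_1x^{-1}\big).\]
The product of its components is $u_1^{-1}xu_1x^{-1}$, and $u\mapsto u^{-1}xux^{-1}$ is an automorphism of the variety $U^-$ because $x$ is regular. Hence $\Phi$ is an automorphism of an affine space, and its Jacobian is constant. By the invariance of $\delta$, the restriction of $s$ to $(U^-o)^n$ is a constant multiple of $\Phi^*(\theta\boxtimes\dots\boxtimes\theta)$.

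So a multiple of $s^{p-1}$ splits this open set, and therefore splits $\cB^n$. The intersection of $\Lambda=\Lambda(S_1,\dots,S_n)$ with the open set is the preimage under $\Phi$ of a product of unions of Schubert varieties. It is therefore compatibly split, and it is nonempty since it contains $(o,\dots,o)$. If $\Lambda$ is irreducible, it is the closure of this intersection and is compatibly split too~\cite[Lemma 1.1.7]{BK}. Finally, the splitting descends to $\cP$ compatibly with images~\cite[Lemma 1.1.8]{BK}, and unions and intersections of compatibly split subschemes are compatibly split.
\end{proof}

\begin{cor}\label{cor:normal}
The ring $R_j$ is normal and equals $\bigoplus_{m\ge0}H^0(\tY_j,\cU_1^{-m})$. Moreover $H^i(\tY_j,\cU_1^{-m})=0$ for $i>0$ and $m\ge0$.
\end{cor}

\begin{proof}
For $j=1$ this is the Borel--Weil--Bott theorem. Let $j\ge2$. By Lemma~\ref{lem:chart},
\[Y_j\cap\Omega=\Spec R'_{j-1},\qquad H^i(\pi^{-1}(\Omega),\cO)=\bigoplus_{m\ge0}H^i(\tY'_{j-1},\cU_1^{-m}).\]
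By induction, $Y_j$ is normal and $R\pi_*\cO=\cO$.

The preimage of $\tY_j$ in $\cB$ is irreducible by Corollary~\ref{cor:smooth}, and it has the form $\Lambda(S_1)$. So $Y_j$ is admissible in $G/P$. Since $G/P$ is projectively normal, Theorem~\ref{thm:split}(1) gives the assertions in each degree $m>0$. In degree $0$ they hold because $\tY_j$ is smooth, projective and rational. The section ring of an ample bundle on a normal variety is normal.
\end{proof}

\section{The homogeneous coordinate rings of Mukai's blow-ups}

In this section $Y=Y_b$ and $R=R_b$. Choose $r_i,s_j\in\CC^*$ with $\beta_{ij}(x)=r_is_j$.

\subsection{Generators}

\begin{theorem}\label{thm:cox}
For every regular $x\in T$, the points $p_k=[r_is_j-t_k]$ are distinct points of the open torus of $X_0$. If $X$ is their blow-up, then
\[\Cox(X)\cong R\]
as $\Pic(X)$-graded rings. A general $X_{a,b,c}$ arises in this way. In particular its Cox ring is a quotient of the homogeneous coordinate ring of $G/P$ and is generated in degree one.
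\end{theorem}

\begin{proof}
Each $\beta_{ij}-\ep_k$ is a root, so $p_k$ lies in the torus. The function $y_{11}y_{22}/y_{12}y_{21}$ takes at $p_k$ a value which is a nonconstant M\"obius function of $t_k+r_1r_2s_1s_2/t_k$. For $k\ne l$, both $\ep_k-\ep_l$ and $\ep_k+\ep_l-\beta_{11}-\beta_{22}$ are roots. Hence these values differ and $p_k\ne p_l$.

The values of the simple roots on $x$ can be chosen freely, so every array of the form $(r_is_j/t_k)$ comes from some $x\in T$. Regularity is a dense open condition. By Lemma~\ref{lem:general}, a general $X_{a,b,c}$ occurs. We now prove the isomorphism by induction on $b$, in three steps.

\emph{Step 1: localization.} Applying Lemma~\ref{lem:chart} $b-1$ times gives
\[R[(z_1\cdots z_{b-1})^{-1}]=\CC[z_1^{\pm1},\dots,z_{b-1}^{\pm1}]\otimes\Pi.\]
Here $\Pi$ is the Pl\"ucker ring of $Gr(a,a+c)$. Its Pl\"ucker coordinates are the functions $w_\mu=\prod_{k<b}(\mu(x)-t_k)\,z_\mu$, where $\mu$ runs over the weights of the $SL_{a+c}$-module generated by $v_b$.

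Write $w_0$ and $w_{ij}$ for the coordinates of weights $\ep_b$ and $\beta_{ij}$. We scale the $v_{\beta_{ij}}$ so that $(w_{ij}/w_0)$ is the usual matrix of coordinates on the big cell. Then $\Pi[w_0^{-1}]=\CC[w_0^{\pm1},w_{ij}]$. Set
\[y_{ij}=(r_is_j-t_b)\,w_{ij}=\prod_{k=1}^b(r_is_j-t_k)\,z_{\beta_{ij}}.\]
We obtain $R[(z_1\cdots z_b)^{-1}]=\CC[z_1^{\pm1},\dots,z_b^{\pm1},y_{ij}]$, with the same grading as in~\eqref{eq:rees}.

\emph{Step 2: valuations.} The element $w_0$ is prime in $\Pi$. For $i,j\ge2$ there are Pl\"ucker coordinates $m_{ij}$ with
\[w_0m_{ij}=w_{11}w_{ij}-w_{i1}w_{1j}.\]
The functions $w_0$, $w_{i1}$, $w_{1j}$ and $m_{ij}$ form a coordinate system on the open set $w_{11}\ne0$ of $\Spec\Pi$. So the order along $w_0=0$ of a polynomial in the $w_{ij}$ is its order of vanishing along the matrices of rank one. In the coordinates $y_{ij}$, that locus is the closure of the set of matrices representing $p_b$.

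Consequently $\{z_b=0\}\subset\Spec R$ has exactly one component not contained in $\{z_1\cdots z_{b-1}=0\}$. Its valuation satisfies
\[\nu_b\big(z_1^{n_1}\cdots z_b^{n_b}F(y)\big)=n_b+\ord_{p_b}F.\]
The subgroup $SL_b\subset G$ attached to $\alpha_1,\dots,\alpha_{b-1}$ fixes each $v_{\beta_{ij}}$, and its Weyl group permutes $\ep_1,\dots,\ep_b$. The definition of $y_{ij}$ is symmetric in $t_1,\dots,t_b$. Conjugating $x$ by this Weyl group, we obtain the same statement with $b$ replaced by any $k\le b$.

\emph{Step 3: there are no other components.} Suppose that $\{z_k=z_l=0\}$, with $k\ne l$, contains a prime divisor $Z$ of $Y$. Then $Z$ is $T$-stable, and by symmetry we may assume $\{k,l\}=\{1,2\}$. By Lemma~\ref{lem:chart} and induction, every chart of $Y$ is the spectrum of a Cox ring. So $Y$ is locally factorial and $Z$ is Cartier.

The divisor $Z$ misses the line $\PP\langle v_1,v_2\rangle$. We claim that if $Z$ misses $\ell_w$, then it misses $\ell_{ws}$ for every simple reflection $s$. We have $\ell_{ws}=\ell_w$ unless $s$ is the reflection in $\alpha_2$. In that case both lines lie in the plane $w\,\PP\langle v_1,v_2,v_3\rangle$, which is contained in $Y$. A Cartier divisor that misses a line in this plane misses the whole plane, which proves the claim. Thus $Z$ misses every $\ell_w$ and has no $T$-fixed point. This contradicts Borel's fixed point theorem.

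Since $R$ is normal by Corollary~\ref{cor:normal}, it consists of the elements of $\CC[z_k^{\pm1},y_{ij}]$ on which $\nu_1,\dots,\nu_b$ are nonnegative. This is the ring~\eqref{eq:rees}.
\end{proof}

\subsection{The relations of $Y_2$}

Let $I(Y_j)\subset\Sym(V^*)$ be the ideal of $Y_j$.

\begin{lemma}\label{lem:two}
Let $b\ge2$. In degrees $\ge2$, the ideal $I(Y_2)$ agrees with the ideal generated by the quadrics vanishing on $\cC$ and the quadrics $F(v,xv)$, where $F$ is a bilinear form vanishing on $\cC_2$.
\end{lemma}

\begin{proof}
In $G/P\times G/P$ consider
\[\Gamma=\{(U,xU)\},\qquad\Theta=\{(U,U'):U+U'\text{ is null}\}.\]
Both are admissible. For $\Gamma$ take $S_1=\cB\times\cB$ and $S_2$ the diagonal. For $\Theta$ take $S_1$ the preimage of $\Theta$ and $S_2=\cB\times\cB$. The set $\Theta$ is irreducible, being the image of a $\PP^1\times\PP^1$-bundle over $G/P_2$.

Let $f\in I(Y_2)$ have degree $m\ge2$. It defines a section of $\cO(m-1,1)$ on $\Gamma\cong G/P$ that vanishes on $\Gamma\cap\Theta\cong Y_2$. By Theorem~\ref{thm:split}(2), there is a polynomial $F(u,u')$ of bidegree $(m-1,1)$ that vanishes on $\cC_2$ and satisfies $f(v)=F(v,xv)$ on $\cC$. Now apply Lemma~\ref{lem:kostant} to $F$, with $j=2$, and to $f(v)-F(v,xv)$, with $j=1$.
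\end{proof}

\subsection{The relations of $Y_3$}

The condition that $v$ and $x^2v$ span a null subspace is not a condition on consecutive terms of the sequence $F_1,\dots,F_n,xF_1$. We get around this by dividing by $\sigma$, which trades two factors $v$ for one factor $v\wedge xv$.

\begin{lemma}\label{lem:three}
Let $b=3$. Then $I(Y_3)$ is generated by linear forms and quadrics.
\end{lemma}

\begin{proof}
Let $\mathfrak a\subset I(Y_3)$ be the ideal generated by the elements of degree at most two. It contains $I(Y_2)$, by Lemma~\ref{lem:two}. Let $f\in I(Y_3)$ be a $T$-weight vector of degree $m\ge3$. We show that $f\in\mathfrak a$ by induction on $m$.

For each extremal weight $\mu$, use $W$ to transport the depth grading so that $\mu$ has depth $0$. All monomials of $f$ have the same total depth $n_\mu$, and $z_\mu$ is the only variable of depth $0$. If $n_\mu<m$ for some $\mu$, then $z_\mu$ divides $f$. Since $Y_3$ is irreducible and $z_\mu$ does not vanish on it, we have $f/z_\mu\in I(Y_3)$, and induction applies. So we may assume that $n_\mu\ge3$ for all $\mu$.

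Pull $f$ back to $\tY_2$. Over $\Omega_\mu$ this variety is the total space of a line bundle (Lemma~\ref{lem:chart}), and $f/z_\mu^m$ is homogeneous of degree $n_\mu$ on the fibres. Hence $f$ vanishes to order at least $3$ along the reduced divisor $\Sigma=\{\sigma=0\}$. Therefore
\[h=f/\sigma\in H^0\big(\tY_2,\ \cU_1^{-(m-2)}\otimes\det\cU_2^{*}\big)\]
is a regular section, and it vanishes on $\Sigma\cup\pi^{-1}(Y_3)$.

In $G/P_1\times G/P_2$ consider
\[\Gamma=\{(U_1,xU_2):(U_1\subset U_2)\in\tY_2\},\qquad\Theta=\{(U,U'):U+U'\text{ is null}\}.\]
The set $\Theta$ is the image of a $\PP^2\times\PP^2$-bundle over $G/P_3$. So it is irreducible and $G$-stable, and it is admissible as in Lemma~\ref{lem:two}. The set $\Gamma$ is the image of $\Lambda(S_1,S_2)$, where
\[S_1=\{(F,F'):U_1(F')\subset U_2(F)\}\]
and $S_2$ is the diagonal. This $\Lambda$ is isomorphic to the preimage of $\tY_2$ in $\cB$, so it is irreducible and $\Gamma$ is admissible.

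Identify $\Gamma$ with $\tY_2$, and regard $h$ as a section of the ample bundle $\cO(m-2,1)$ on $\Gamma$. A point of $\Gamma$ outside $\Sigma$ has the form $(\langle v\rangle,\langle xv,x^2v\rangle)$, and it lies in $\Theta$ exactly when $[v]\in Y_3$. Thus $h$ vanishes at all points of $\Gamma\cap\Theta$. By Theorem~\ref{thm:split}(2), it extends to a section that vanishes on $\Theta$.

This extension is a polynomial $F(u;u'\wedge u'')$, of degree $m-2$ in $u$ and linear in $u'\wedge u''$. It vanishes on $\cC_3$, and the equation $f=h\sigma$ says that
\[f(v)-F(v;\,xv\wedge x^2v)\in I(Y_2).\]
By Lemma~\ref{lem:kostant}, $F$ lies in the ideal generated by the quadrics in $(u,u',u'')$ that vanish on $\cC_3$. The substitution $(u,u',u'')=(v,xv,x^2v)$ turns these into quadrics that vanish on $Y_3$. Hence $f\in\mathfrak a$.
\end{proof}

\subsection{The conjecture}

\begin{theorem}\label{thm:main}
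If $\frac1a+\frac1b+\frac1c>1$, then $\Cox(X_{a,b,c})$ is generated in degree one, and the ideal of relations among a basis of its degree one part is generated by quadrics.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cox}, the ring is $\Sym(V^*)/I(Y_b)$. For $b=1,2,3$, Lemmas~\ref{lem:kostant}, \ref{lem:two} and~\ref{lem:three} show that $I(Y_b)$ is generated by linear forms and quadrics, and we eliminate the linear forms. If $b\ge4$ then $\{a,c\}=\{2,3\}$ and $b\le5$. In that case $X_{a,b,c}$ is a Del Pezzo surface of degree two or one, and its Cox ring is quadratic by~\cite{LV} and~\cite[Theorem 1.3]{TVV}.
\end{proof}

\begin{cor}
The Cox ring of the blow-up of $\PP^4$ at eight general points is the quotient of a polynomial ring in $2886$ variables by an ideal generated by quadrics. The same holds for the invariant ring of Nagata's action of a general $\mathbb G_a^3$ on $\CC^{16}$.
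\end{cor}

\begin{proof}
The effective classes of degree one form three $W$-orbits, of sizes $2160$, $240$ and $1$. Their spaces of sections have dimensions $1$, $3$ and $6$ (see~\cite[\S2.3]{BelP}). The two rings are isomorphic by~\cite{Mu}.
\end{proof}

\section{Hilbert series, Koszul algebras and spinor varieties}

\subsection{The Hilbert series}

Let $W_0\cong S_a\times S_c$ be the subgroup of $W$ generated by the reflections in the $\alpha'_i$ and the $\alpha''_j$.

\begin{theorem}\label{thm:HS}
For $X=X_{a,b,c}$ and every $m\ge0$,
\[\sum_{\deg D=m}h^0(X,D)\,e^D=\sum_{w\in W/W_0}w\left(\frac{e^{mE_1}}{\prod_{k<b}\big(1-e^{E_{k+1}-E_k}\big)\prod_{i,j}\big(1-e^{D_{ij}-E_b}\big)}\right).\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cox} and Corollary~\ref{cor:normal}, the left side is the $T$-equivariant Euler characteristic of $\cU_1^{-m}$ on the smooth projective variety $\tY_b$. All $T$-fixed points of $\mathcal F_b$ lie in $\tY_b$, and they are indexed by $W/W_0$. At the standard flag the line bundle is generated by $z_1^m$. By Lemma~\ref{lem:chart}, there are local coordinates at this point of degrees $E_{k+1}-E_k$ and $D_{ij}-E_b$. These degrees do not depend on $x$, so the data at the other fixed points are their $W$-translates. The result now follows from the Atiyah--Bott fixed point formula.
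\end{proof}

For eight points in $\PP^4$, a conjectural formula of a different shape is proposed in~\cite{BDP}. We do not compare the two here.

\subsection{The Koszul property}

Sturmfels and Xu~\cite{SX} showed that $\Cox(X_{2,2,c})$ is Koszul. The next theorem adds $\Bl_5(\PP^2)^2$, $\Bl_6(\PP^3)^2$ and $\Bl_7(\PP^4)^2$. Its proof adapts the method of Inamdar and Mehta~\cite{IM}, by which the coordinate ring $A$ of $G/P$ is Koszul.

\begin{theorem}
If $b\le2$, then $\Cox(X_{a,b,c})$ is a Koszul algebra.
\end{theorem}

\begin{proof}
For $b=1$ the ring is $A$. Let $b=2$ and write $R=A/I$. A quotient $R$ of a Koszul algebra $A$ is Koszul provided that $\Tor_j^A(R,\CC)$ vanishes in degrees $>j+1$ for all $j$~\cite[Chapter 2, \S5]{PP}. So it suffices to show that $\Tor_j^A(I_{\ge2},\CC)$ vanishes in degrees $>j+2$.

For $n\ge2$, regard $(V^*)^{\otimes n}$ as the space of sections of $\cO(1,\dots,1)$ on $(G/P)^n$. Write a point of this product as $([u_1],\dots,[u_n])$. For $i<n$, let $L_i$ be the space of sections that vanish where $[u_i]=[u_{i+1}]$. Let $J$ be the space of sections that vanish where $\langle u_n,xu_1\rangle$ is null. All these loci are admissible. By Theorem~\ref{thm:split}(2), taking vanishing sections turns intersections of admissible sets into sums, and it clearly turns unions into intersections. Hence $L_1,\dots,L_{n-1},J$ generate a distributive lattice, and the image of $J$ in $A_n$ is $I_n$.

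Let $H$ be a member of this lattice, and fix $s\ge1$. For $s-1\le k\le n$, let $T_k$ be the image of $H\cap L_s\cap\dots\cap L_{k-1}$ modulo $L_{k+1}+\dots+L_{n-1}$. Then
\begin{equation}\label{eq:kos}
0\to T_n\to T_{n-1}\to\dots\to T_{s-1}\to0
\end{equation}
is exact. To see this, choose a basis adapted to all members of the lattice. Each basis vector survives either in no term or in exactly two consecutive terms.

Let $K_i=L_1\cap\dots\cap L_{i-1}\subset(V^*)^{\otimes i}$, so that $K_\bullet\otimes A$ is the Koszul resolution of $\CC$. For $i\ge0$ and $n\ge i+2$, let $(M_i)_n$ be the image of $J\cap L_1\cap\dots\cap L_i$ in $K_{i+1}\otimes A_{n-i-1}$. The condition $J$ involves only the first and last tensor factors. So $M_i$ is an $A$-submodule of $K_{i+1}\otimes A$, and the Koszul differential gives a complex
\[\cdots\to M_1\to M_0\to I_{\ge2}\to0.\]

In degree $n$ this complex is~\eqref{eq:kos} with $H=J$ and $s=1$, with the term $T_n$ omitted. So it is exact at $I_{\ge2}$, and its homology at $M_i$ lies in degree $i+2$. Similarly, the degree $n$ part of $K_\bullet\otimes M_i$ is~\eqref{eq:kos} with $H=J\cap L_1\cap\dots\cap L_i$ and $s=i+2$, with $T_n$ omitted. So $\Tor_j^A(M_i,\CC)$ lies in degree $i+j+2$.

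Let $Z_i$ and $B_i$ be the cycles and boundaries in $M_i$, and put $B_{-1}=I_{\ge2}$. We have $M_i/Z_i=B_{i-1}$, and $Z_i/B_i$ is a sum of copies of $\CC(-i-2)$. Induction on $j$ now shows that $\Tor^A_j(B_{i-1},\CC)$ vanishes in degrees $>i+j+2$, for all $i\ge0$. The case $i=0$ is the required statement.
\end{proof}

We do not know whether the Cox rings of $\Bl_7\PP^3$ and $\Bl_8\PP^4$ are Koszul.

\subsection{Two spinor varieties}

Let $a=b=2$ and $n=c+2\ge5$. Then $G=\mathrm{Spin}_{2n}$, the module $V$ is a half-spin representation, and the ideal $I_{\rm spin}$ of $\cC$ defines the spinor variety. Sturmfels and Velasco~\cite{SV} conjectured the following statement and verified it for $n\le8$.

\begin{theorem}\label{thm:spin}
The ideal of relations of the Cox ring of $\PP^{n-3}$ blown up at $n$ general points is $I_{\rm spin}+d^*I_{\rm spin}$, where $d$ is an invertible diagonal matrix. One can take $d=1+\lambda x$, with $x\in T$ and $\lambda\in\CC$ general.
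\end{theorem}

\begin{proof}
All weights of $V$ are extremal, so $I(Y_2)$ contains no linear forms. For a quadric $q\in I_{\rm spin}$ we have $q(dv)=q(v)+2\lambda q(v,xv)+\lambda^2q(xv)$. Hence $I_{\rm spin}+d^*I_{\rm spin}$ is generated by $I_{\rm spin}$ and the quadrics $q(v,xv)$.

The bilinear forms vanishing on $\cC_2$ are the annihilator of $V(2\omega_1)\oplus V(\omega_2)\subset V\otimes V$. By Lemma~\ref{lem:two} and duality, it suffices to prove the following claim. If $\xi\in V(2\omega_1)$ and the symmetric part of $\eta=(1\otimes x)\xi$ lies in $V(2\omega_1)$, then $\eta\in V(2\omega_1)\oplus V(\omega_2)$.

Consider the Clifford algebra on generators $e_i,e_i^*$ for $1\le i\le n$, with $e_ie_i^*+e_i^*e_i=1$, and put $h_i=e_ie_i^*-e_i^*e_i$. A basis is given by the monomials $\eta_1\cdots\eta_n$ with $\eta_i\in\{1,e_i,e_i^*,h_i\}$. Giving these four elements degrees $0,1,1,2$ identifies the algebra with $\bigwedge\CC^{2n}$.

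The algebra is also the tensor square of the full spin module, and in it $V\otimes V=\bigoplus_{l\ge0}N_l$ (see~\cite[Chapter III]{Ch}). Here $N_0=V(2\omega_1)$ lies in $\bigwedge^n$, and $N_1=V(\omega_2)$. For $l\ge1$, the module $N_l$ lies in $\bigwedge^{n-2l}\oplus\bigwedge^{n+2l}$ and projects isomorphically onto the first summand. It consists of symmetric tensors for $l$ even and of antisymmetric tensors for $l$ odd. The operator $1\otimes x$ is right multiplication by $x^{-1}$.

Write $xe_i^*x^{-1}=\gamma_ie_i^*$ and $c_i=(\gamma_i+\gamma_i^{-1})/2$, and put
\[\Delta_x(\zeta)=\sum_i\big(\gamma_i\,e_i\zeta e_i^*+\gamma_i^{-1}e_i^*\zeta e_i\big).\]
On a monomial $\zeta=\eta_1\cdots\eta_n$ of degree $k$, a direct computation gives
\[\Delta_x(\zeta)=(-1)^k\Big(\sum_{\eta_i=1}c_i-\sum_{\eta_i=h_i}c_i\Big)\zeta+(\text{terms of degree }k\pm2).\]
The last terms are absent for $x=1$, so $\Delta_1$ acts on $\bigwedge^k$ as $\pm(n-k)$. It follows that for general $x$ the degree preserving part of $\Delta_x$ is invertible on $\bigwedge^k$ for all $k<n$. It also follows that $\Delta_x(\eta)=\Delta_1(\xi)x^{-1}=0$.

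By hypothesis, the component of $\eta$ of degree $n-2l$ vanishes for every even $l\ge2$. For odd $l\ge3$, the degree $n-2l$ part of the equation $\Delta_x(\eta)=0$ then shows that the component of degree $n-2l$ vanishes too. Hence $\eta\in N_0\oplus N_1$.
\end{proof}

\begin{remark}
The two translates in Theorem~\ref{thm:spin} belong to the family considered in~\cite{SV}. The embeddings in that family are given by the Pfaffians of skew matrices $(w_{ij}y_{ij}/p_{ij})$, where $y$ and $p$ are fixed points of $Gr(2,n)$ and $w$ varies in $Gr(2,n)$. Label the roots of $N$ so that their values on $x$ are $\gamma_i\gamma_j$. By Lemma~\ref{lem:chart}, $Y_2\cap\Omega$ consists of the matrices $(w_{ij}/(\gamma_i\gamma_j-1))$. Up to rescaling $w$, this is the case $p_{ij}=c_i-c_j$ and $y_{ij}=\gamma_i-\gamma_j$. Applying $d$ replaces $y_{ij}$ by a multiple of $(\gamma_i-\gamma_j)(1+\lambda t_1\gamma_i\gamma_j)$, which is again a Pl\"ucker vector.
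\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} Batyrev, V., Popov, O., {\it The Cox ring of a del Pezzo surface}, in: Arithmetic of higher-dimensional algebraic varieties, Progr. Math. 226, Birkh\"auser, 85--103, 2004.

\bibitem{BelP} Belotti, M., Panizzut, M., {\it Discrete geometry of Cox rings of blow-ups of $\PP^3$}, arXiv:2208.05258.

\bibitem{BDP} Brambilla, M. C., Dumitrescu, O., Postinghel, E., {\it Weyl cycles on the blow-up of $\PP^4$ at eight points}, arXiv:2103.08556.

\bibitem{BK} Brion, M., Kumar, S., {\it Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{BHL} Brosnan, P., Hong, J., Lee, D., {\it Geometry of regular semisimple Lusztig varieties}, arXiv:2504.15868.

\bibitem{CT} Castravet, A.-M., Tevelev, J., {\it Hilbert's 14th problem and Cox rings}, Compos. Math. 142, 1479--1498, 2006.

\bibitem{Ch} Chevalley, C., {\it The algebraic theory of spinors}, Columbia University Press, 1954.

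\bibitem{Cox} Cox, D., {\it The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4, 17--50, 1995.

\bibitem{Der} Derenthal, U., {\it Universal torsors of del Pezzo surfaces and homogeneous spaces}, Adv. Math. 213, 849--864, 2007.

\bibitem{EKW} Elizondo, E. J., Kurano, K., Watanabe, K., {\it The total coordinate ring of a normal projective variety}, J. Algebra 276, 625--637, 2004.

\bibitem{HT} He, X., Thomsen, J. F., {\it Frobenius splitting and geometry of $G$-Schubert varieties}, arXiv:0704.0778.

\bibitem{HK} Hu, Y., Keel, S., {\it Mori dream spaces and GIT}, Michigan Math. J. 48, 331--348, 2000.

\bibitem{IM} Inamdar, S. P., Mehta, V. B., {\it Frobenius splitting of Schubert varieties and linear syzygies}, Amer. J. Math. 116, 1569--1586, 1994.

\bibitem{LV} Laface, A., Velasco, M., {\it Picard-graded Betti numbers and the defining ideals of Cox rings}, J. Algebra 322, 353--372, 2009.

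\bibitem{LM} Landsberg, J. M., Manivel, L., {\it On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78, 65--100, 2003.

\bibitem{LP} Lesieutre, J., Park, J., {\it Log Fano structures and Cox rings of blow-ups of products of projective spaces}, arXiv:1604.07140.

\bibitem{Mu} Mukai, S., {\it Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, in: Algebraic transformation groups and algebraic varieties, Encyclopaedia Math. Sci. 132, Springer, 123--129, 2004.

\bibitem{PP} Polishchuk, A., Positselski, L., {\it Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{SS1} Serganova, V., Skorobogatov, A., {\it Del Pezzo surfaces and representation theory}, Algebra Number Theory 1, 393--419, 2007.

\bibitem{SS3} Serganova, V., Skorobogatov, A., {\it Adjoint representation of $E_8$ and del Pezzo surfaces of degree 1}, Ann. Inst. Fourier 61, 2011.

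\bibitem{STV} Stillman, M., Testa, D., Velasco, M., {\it Gr\"obner bases, monomial group actions, and the Cox rings of Del Pezzo surfaces}, J. Algebra 316, 777--801, 2007.

\bibitem{SV} Sturmfels, B., Velasco, M., {\it Blow-ups of $\PP^{n-3}$ at $n$ points and spinor varieties}, arXiv:0906.5096.

\bibitem{SX} Sturmfels, B., Xu, Z., {\it Sagbi bases of Cox--Nagata rings}, J. Eur. Math. Soc. 12, 429--459, 2010.

\bibitem{TVV} Testa, D., V\'arilly-Alvarado, A., Velasco, M., {\it Cox rings of degree one del Pezzo surfaces}, Algebra Number Theory 3, 729--761, 2009.

\end{thebibliography}
\end{document}
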